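\documentclass[11pt,leqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bdry}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{A Short Proof of the Sum Theorem for a Maximal Monotone
Linear Relation and a Normal Cone Operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In 2009, Bauschke, Wang, and Yao settled a question of Simons by proving
that a maximal monotone linear relation on a Banach space stays maximal
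monotone when one adds the normal cone operator of a closed convex set
whose interior meets the domain of the relation.

We prove their theorem by separating convex sets twice. The idea is to
enlarge the given set to its convex hull with the point under test.
Fitzpatrick functions, Fenchel conjugates, the bidual, and weak*
compactness are all avoided, and the argument is valid in every real
Hausdorff topological vector space.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, paired with its continuous dual $X^*$ by
$\scal{\cdot}{\cdot}$. A set-valued operator $A\colon X\To X^*$ has
\emph{graph} $\gra A=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. A pair $(z,z^*)\in X\times X^*$ is
\emph{monotonically related} to $\gra A$ if
\begin{equation}
\big(\forall (a,a^*)\in\gra A\big)\quad \scal{a-z}{a^*-z^*}\geq 0.
\end{equation}
The operator $A$ is \emph{monotone} if every pair in $\gra A$ has this
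property, and \emph{maximal monotone} if, moreover, no other pair has it.
It is a \emph{linear relation} if its graph is a linear subspace. The
\emph{normal cone operator} of a closed convex set $C\subseteq X$ is the
monotone operator given by
$N_C(x)=\menge{x^*\in X^*}{(\forall c\in C)\ \scal{c-x}{x^*}\leq 0}$ for
$x\in C$, and by $N_C(x)=\varnothing$ elsewhere. (We write $\inte$, $\bd$,
and $\conv$ for interior, boundary, and convex hull. The segments $[x,y]$
and $\left[x,y\right[$ consist of the points $(1-\lambda)x+\lambda y$ with
$0\leq\lambda\leq1$ and $0\leq\lambda<1$, respectively.)

Rockafellar \cite[Theorem~1]{Rock70} showed that, in a reflexive space,
two maximal monotone operators $A$ and $B$ with
$\dom A\cap\inte\dom B\neq\varnothing$ have a maximal monotone sum.
Whether reflexivity can be dropped was the long-standing \emph{sum
problem}. Counterexamples appear in recent preprints by Yang \cite{Yang}
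and, building on Yang's construction, by Bo\c{t} \cite{Bot}; in the
latter, $B$ is the normal cone operator of a closed half-space.

For linear $A$ the answer is positive. Simons \cite[page~199]{Si2} asked
about the case in which $A$ is linear and single-valued and $B=N_C$, and
Bauschke, Wang, and Yao \cite[Theorem~3.1]{BWY} resolved it for all
maximal monotone linear relations. Their proof combines Fenchel duality on
$X\times X^*$, the Fitzpatrick function, a theorem of Simons on the domain
of that function, and a weak* convergent subnet of normal vectors. Other
routes were found later. Voisei \cite{Voisei} proved a sum theorem for
normal cone operators and operators of type weak-(FPV), using his results
on the representability of sums and, again, weak* convergent subnets. It
covers linear relations because these are of type (FPV)
\cite[Theorem~46.1]{Si2}. Borwein, Burachik, and Yao
\cite[Corollary~5.8]{BBY} recovered the theorem after computing the
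Fitzpatrick function of $A+N_C$. With longer arguments, Yao \cite{Yao}
replaced $N_C$ by a subdifferential operator, and Borwein and Yao
\cite{BY} replaced it by any maximal monotone operator.

Our aim is an elementary proof of the Bauschke--Wang--Yao theorem. Given
$(z,z^*)$ monotonically related to $\gra(A+N_C)$, the proof in \cite{BWY}
derives an inequality that holds at all points of $C$ and then evaluates
it at $z$. The hard part is to show beforehand that $z\in C$. We derive
the inequality on the larger set
\begin{equation*}
K=\conv\big(C\cup\{z\}\big),
\end{equation*}
which contains $z$ by construction. This is possible because every point
of $\dom A$ in the interior of $K$ already lies in $C$. That $z\in C$ then
follows at the end, in one line.

Section~\ref{s:aux} states the two textbook facts that we use.
Section~\ref{s:main} contains the proof, followed by remarks on its
sources and its scope.

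\section{Auxiliary Results}\label{s:aux}

\begin{fact}[Separation Theorem]\label{f:sep}
\emph{(See \cite[Theorem~3.4(a)]{Rudin}.)}
Let $U$ and $V$ be disjoint nonempty convex subsets of a real Hausdorff
topological vector space, with $U$ open. Then some continuous linear
functional $\ell$ satisfies $\ell(u)<\ell(v)$ for all $u\in U$ and
$v\in V$.
\end{fact}

\begin{fact}[Line Segment Principle]\label{f:seg}
\emph{(See \cite[Theorem~1.1.2]{Zalinescu}.)}
Let $K$ be a convex subset of a real Hausdorff topological vector space,
and let $x_0\in\inte K$. Then $\left[x_0,x\right[\subseteq\inte K$ for
every $x\in K$. In particular, $\inte K$ is convex and dense in $K$.
\end{fact}

\section{Main Result}\label{s:main}

\begin{theorem}[Bauschke--Wang--Yao]\label{t:main}
If $A\colon X\To X^*$ is a maximal monotone linear relation and
$C\subseteq X$ is a closed convex set with
$\dom A\cap\inte C\neq\varnothing$, then $A+N_C$ is maximal monotone.
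\end{theorem}

\begin{proof}
As a sum of monotone operators, $A+N_C$ is monotone. Let $(z,z^*)$ be
monotonically related to its graph, that is,
\begin{equation}\label{e:related}
\big(\forall (a,a^*)\in\gra A\big)\big(\forall n^*\in N_C(a)\big)\quad
\scal{z-a}{n^*}\leq\scal{a-z}{a^*-z^*}.
\end{equation}
We have to prove that $z^*\in Az+N_C(z)$. Fix $c_0\in\dom A\cap\inte C$
and set $K=\conv(C\cup\{z\})$, so that $c_0\in\inte K$.

\medskip
\emph{Step 1.} We show that
\begin{equation}\label{e:key}
\dom A\cap\inte K\subseteq C.
\end{equation}
Suppose that some $d\in\dom A\cap\inte K$ is not in $C$. Then $[c_0,d]$
contains a point $a\in\bd C\subseteq C$, and $a\in\dom A\cap\inte K$ by
convexity. Separating $\inte C$ from $\{a\}$ gives a nonzero
$n^*\in N_C(a)$, by Facts~\ref{f:sep} and~\ref{f:seg}. Take any
$a^*\in Aa$. Since \eqref{e:related} holds for all positive multiples of
$n^*$, we have $\scal{z-a}{n^*}\leq0$. Thus the half-space
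$\menge{x\in X}{\scal{x-a}{n^*}\leq 0}$ contains both $C$ and $z$, and
hence $K$. This is impossible, because $a\in\inte K$ and $n^*\neq0$.

\medskip
\emph{Step 2.} We find $y^*\in X^*$ such that
\begin{equation}\label{e:mult}
(\forall x\in K)\big(\forall (a,a^*)\in\gra A\big)\quad
\scal{x-a}{y^*}\leq\scal{a-z}{a^*-z^*}.
\end{equation}
Denote the right-hand side by $\varphi(a,a^*)$. The function $\varphi$ is
convex on the subspace $\gra A$: for $p=(a,a^*)$ and $q=(b,b^*)$ in
$\gra A$ and $\lambda\in[0,1]$, expanding gives
\begin{equation*}
\lambda\varphi(p)+(1-\lambda)\varphi(q)
-\varphi\big(\lambda p+(1-\lambda)q\big)
=\lambda(1-\lambda)\scal{a-b}{a^*-b^*}\geq0.
\end{equation*}
Therefore the nonempty set
\begin{equation*}
V=\menge{(a,t)\in X\times\RR}{(\exists\, a^*\in Aa)\ \varphi(a,a^*)\leq t}
\end{equation*}
is convex. By \eqref{e:key}, and by \eqref{e:related} with $n^*=0$, it
does not meet the open convex set
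$U=(\inte K)\times\left]-\infty,0\right[$. Fact~\ref{f:sep} provides
$(y^*,\beta)\in X^*\times\RR$ with
\begin{equation*}
\big(\forall (x,r)\in U\big)\big(\forall (a,t)\in V\big)\quad
\scal{x-a}{y^*}<\beta(t-r).
\end{equation*}
Choosing $x=a=c_0$, $r=-1$, and $t$ large shows that $\beta>0$, so we may
rescale to $\beta=1$. Now take $t=\varphi(a,a^*)$ and let $r\uparrow0$.
This gives \eqref{e:mult} for $x\in\inte K$, and by density for $x\in K$.

\medskip
\emph{Step 3.} With $x=z$, inequality \eqref{e:mult} reads
$0\leq\scal{a-z}{a^*-(z^*-y^*)}$ for all $(a,a^*)\in\gra A$. The
maximality of $A$ yields
\begin{equation*}
z^*-y^*\in Az.
\end{equation*}
In particular, $z\in\dom A$. By Fact~\ref{f:seg} and \eqref{e:key}, we get
$\left[c_0,z\right[\subseteq\dom A\cap\inte K\subseteq C$, and so $z\in C$
because $C$ is closed. Finally, with $(a,a^*)=(z,z^*-y^*)$, inequality
\eqref{e:mult} reads $\scal{x-z}{y^*}\leq0$ for all $x\in K\supseteq C$.
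Hence $y^*\in N_C(z)$, and $z^*=(z^*-y^*)+y^*\in Az+N_C(z)$.
\end{proof}

\begin{remark}
Several ingredients come from earlier work. Rescaling normal vectors, as
in Step~1, is the argument of \cite[Lemma~2.6]{BWY}, and both \cite{BWY}
and \cite{Voisei} use normals at points where segments in $\dom A$ leave
$C$. The convexity of the pairing on a monotone linear graph is well
known; see \cite[Lemma~19.7]{Si2}. Step~2 is a geometric form of the
Fenchel duality step in \cite{BWY}, and the two substitutions in Step~3
also conclude the proof given there. What we add is the passage from $C$
to $K$, together with the inclusion \eqref{e:key}. It removes the need to
prove that $z\in\overline{\dom A}$, to approximate $z$ from $\dom A$, and
to take limits of normal vectors.
\end{remark}

\begin{remark}
The proof uses neither the norm nor the completeness of $X$, and it uses
the linearity of $A$ only through the convexity of $\gra A$ and of its
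projection $\dom A$. Thus Theorem~\ref{t:main} holds, with the same proof,
for every maximal monotone operator with convex graph on a real Hausdorff
topological vector space.
\end{remark}

\end{document}
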